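\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ql}{\mathbb{Q}_{\ell}}
\newcommand{\qlb}{\bar{\mathbb{Q}}_{\ell}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hS}{\hat{S}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{\widetilde{\mathrm{H}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
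\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Faithfulness and rank of the geometric Jacquet-Langlands transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G35, 11G18; Secondary 11F72, 11F75}
\keywords{Jacquet-Langlands transfer, Hodge type Shimura varieties, completed homology, stable trace formula}

\begin{abstract}
Xiao-Zhu and Yu attach to a morphism $a$ of vector bundles on the stack of unramified Langlands parameters a map between the cohomology groups of the mod $p$ fibres of two Hodge type Shimura varieties. We prove that, as the level at $\ell$ varies, this transfer is faithful in every weight and remains faithful modulo $\ell$. Its rank on completed homology is an explicit constant times the generic rank of $a$.
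\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
When two reductive groups over $\Q$ have the same finite adelic points, the Jacquet-Langlands correspondence should relate the cohomology of their Shimura varieties. Building on examples of Serre, Ribet, Helm and Tian-Xiao, Xiao and Zhu \cite{XZ} realized such relations by correspondences in characteristic $p$. Their maps are indexed by the morphisms $a$ between two vector bundles on the stack of unramified Langlands parameters. Yu \cite[Theorem 1.1]{Yu} made the construction integral and obtained a transfer $a\mapsto\Spc(a)$ in every weight. Wu \cite{Wu} proved that scalar endomorphisms act as Hecke operators. More recently, van den Hove \cite{vdH} treated some ramified groups, and van Hoften and Sempliner \cite{vHS} constructed transfers at arbitrary level at $p$ for many Shimura data of abelian type.

These constructions do not say whether $\Spc(a)$ is nonzero. If the first Shimura variety is finite, injectivity is known at general Satake parameters (\cite{XZ}, \cite[\S6.4]{Yu}). In \cite[Theorem 1]{vHS}, the localizations of the two cohomology groups at a suitable parameter are compared when the centralizer of the parameter is minimal, or when the fibre of one bundle is an equivariant direct summand of the fibre of the other. In this paper we treat every morphism $a$, in every weight and all dimensions, and we compute the rank of its transfer.

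\subsection{Main theorem}
\subsubsection{Statement of the Main Theorem}
We work in the setting of \cite[\S6.3]{Yu}. Thus $(G_1,X_1)$ and $(G_2,X_2)$ are Shimura data of Hodge type, of dimensions $d_1,d_2\geq0$, and $G_1$, $G_2$ are inner forms identified over $\mathbb{A}_f$. The level is sufficiently small, and hyperspecial at a prime $p>2$. We write $\sigma$ for the arithmetic Frobenius at $p$, acting on the pinned dual group $\hG$. The Hodge cocharacters $\mu_1,\mu_2$ agree on $Z(\hG)^\sigma$. As in \cite{Yu}, the exotic Hecke correspondences between the mod $p$ fibres are taken as given, since the transfer is defined by means of them. Their existence is \cite[Hypothesis 7.3.2]{XZ}; see \cite{vHS} for its current status. If the two data coincide, they are the usual spaces of $p$-power isogenies.

Let $\ell\neq p$ be any prime. Let $\OO\ni\sqrt p$ be the ring of integers of a finite extension of $\ql$, with uniformizer $\varpi$ and residue field $\F$. Let $V_i$ be the minuscule representation of $\hG_{\OO}$ of highest weight $\mu_i$, and $\tV_i$ the associated vector bundle on $[\hG_{\OO}\sigma/\hG_{\OO}]$. An element $a\in\Hom(\tV_1,\tV_2)$ is an equivariant morphism $\hG\sigma\to\Hom(V_1,V_2)$. We denote its generic rank by $\rk(a)$.

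Fix the level $K^\ell$ away from $\ell$. At $\ell$, consider the groups $K_n=\exp(\ell^n\LL)$, $n\geq0$, where $\LL$ is a sufficiently small powerful Lie lattice. Principal congruence subgroups are an example. Let $\Sh_{i,n}$ be the geometric mod $p$ fibre of level $K^\ell K_n$. For each algebraic representation $W$ of $G_{1,\qlb}=G_{2,\qlb}$, Yu's theorem gives
$$
\Spc_{W,n}(a):\rH_c^*(\Sh_{1,n},\mathcal{L}_W\langle d_1\rangle)\longrightarrow \rH_c^*(\Sh_{2,n},\mathcal{L}_W\langle d_2\rangle).
$$
It also gives a map $\widetilde{\Spc}(a):\tH_1\to\tH_2$ between the middle degree completed homology groups $\tH_i=\varprojlim_n\rH_c^{d_i}(\Sh_{i,n},\OO)$. These are finitely generated modules over the Iwasawa algebra $R=\OO[[K_0]]$. Put
$$
D=\dim G_1,\qquad v=\frac{|\chi(\Sh_{1,0})|}{\dim V_1}>0,
$$
where $\chi$ is the Euler characteristic.

\begin{theorem}\label{main}
Let $a\in\Hom(\tV_1,\tV_2)$.
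\begin{itemize}
\item[(1)] The rank of $\widetilde{\Spc}(a)$ over $R$ is equal to $v\cdot\rk(a)$.
\item[(2)] There is a constant $c$ such that for all $W$ and all $n$,
$$
\big|\rank\Spc_{W,n}(a)-v\rk(a)\dim W\cdot\ell^{nD}\big|\leq c\dim W\cdot\ell^{n(D-1)}.
$$
In particular, if $a\neq0$ and $n$ is large, then $\Spc_{W,n}(a)\neq0$ for all $W\neq0$ at once.
\item[(3)] Fix $n$, and let $W$ run over the irreducible representations with highest weight of norm at most $T$. Then
$$
\sum_W\dim W\cdot\big|\rank\Spc_{W,n}(a)-v\rk(a)\dim W\cdot\ell^{nD}\big|=O(T^{D-1}),
$$
whereas $\sum_W(\dim W)^2\asymp T^D$. In particular, if $a\neq0$, then $\Spc_{W,n}(a)\neq0$ for a set of highest weights of density one.
\item[(4)] If $a$ is not divisible by $\varpi$, then its transfer $\rH_c^*(\Sh_{1,n},\F\langle d_1\rangle)\to\rH_c^*(\Sh_{2,n},\F\langle d_2\rangle)$ is nonzero for all large $n$.
\end{itemize}
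Parts $(1)$--$(3)$ also hold for morphisms $a:\tV_1^{\oplus k_1}\to\tV_2^{\oplus k_2}$.
\end{theorem}

The Shimura varieties need not be proper, and we assume nothing about endoscopy or multiplicity one. The error term in (2) is optimal in general (Remark \ref{sharp}). For a character $\lambda$ of $\hT^\sigma$, let $V_i(\lambda)$ be the corresponding weight space.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] The kernel (resp.\ cokernel) of $\widetilde{\Spc}(a)$ is $R$-torsion if and only if $a$ is generically injective (resp.\ surjective). If $d_1=0$, then $\widetilde{\Spc}(a)$ is injective whenever $a$ is generically injective.
\item[(2)] An $R$-linear map $\tH_1\to\tH_2$ commuting with the ring $\J$ of functions on $[\hG\sigma/\hG]$ and with the Frobenius operator $\gamma$ of \S\ref{notations} has rank at most $v\sum_\lambda\min(\dim V_1(\lambda),\dim V_2(\lambda))$. This bound is attained by some $\widetilde{\Spc}(a)$.
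\end{itemize}
\end{corollary}

\subsubsection{Strategy of Proof}
Over a generic Satake parameter, the simple modules of $\End(\tV_i)$ are the spaces $V_i(\lambda)$. Compatibility with composition does not prevent some of them from being absent from the cohomology. We must show that they all occur equally often. This fails for some endoscopic representations, so it can only hold on average.

A rank over $R$ can be computed on any positive proportion of the regular representation of $K_0/K_n$. We choose a proportion cut out by a test function at $\ell$ which is supercuspidal, stable and positive. The first property removes the boundary, and the second removes the endoscopic terms from the formula of Kisin-Shin-Zhu \cite{KSZ}. That formula allows no Hecke operator at $p$, so it only gives an average over Satake parameters. Positivity allows us to undo this average by a convexity argument, which yields the key Theorem \ref{key}. Part (4) comes from estimating the same traces $\ell$-adically.

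Several ingredients are borrowed. Cusp forms were constructed by Fourier transform on the Lie algebra by Beuzart-Plessis \cite{BP}. Supercuspidal types are used to study congruences and completed cohomology in \cite{EP,FS}. The comparison of trace formulas in \S\ref{test} follows Kottwitz \cite{Ko92} and Kret-Shin \cite{KS}. The approximation of Iwasawa ranks in the level aspect goes back to Harris \cite{Ha}, see also \cite{BLLS,CE}. The weight aspect was studied for products of $\mathrm{SL}_2$ by Fu \cite{Fu}.

\subsection{Plan of the paper}
Section \ref{bundles} contains the facts we need on $[\hG\sigma/\hG]$. In \S\ref{iwasawa} we lift the transfer to complexes over $R$ and compare ranks. The test functions and the trace formulas are in \S\ref{test}. We prove the key theorem in \S\ref{keysec} and the main theorem in \S\ref{final}.

\subsection{Notations}\label{notations}
We write $\langle d\rangle=[d](d/2)$ and fix an isomorphism $\qlb\simeq\mathbb{C}$. A \emph{Satake parameter} is a $\qlb$-point of $\J=\OO[\hG\sigma]^{\hG}$. An endomorphism $u$ of $\tV_i$ has a trace $\tr(u)\in\J$.

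Let $E'/\Q$ be the finite Galois extension cut out by the Galois action on $\hG$. It contains both reflex fields. Fix an even integer $e>0$ divisible by the order of $\sigma$ on $\hG$. For $x\in\hG\sigma$ we regard $x^e$ as an element of $\hG$, and we let $\gamma$ be the automorphism $x\mapsto x^{-e}$ of $\tV_i$.

Let $\phi_p\in\Gal(\bar\Q/\Q)$ be a geometric Frobenius at the chosen place above $p$, and put $\Sigma=\phi_p\Gal(\bar\Q/E')$. The compactly supported cohomology groups of the special and generic fibres agree \cite{LS}. On those of a Shimura variety of dimension $d$, we thus have operators
$$
\Phi(g)=\mathrm{cyc}(g)^{ed/2}g^e\qquad(g\in\Sigma),
$$
where $\mathrm{cyc}$ is the $\ell$-adic cyclotomic character.

\section{Vector Bundles on the Stack of Unramified Langlands Parameters}\label{bundles}
The morphisms between the bundles $\tV$ are studied in depth in \cite{XZ2}. We only need their generic structure, but we need it for every $\ell$.

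Let $\hS=\hT/(1-\sigma)\hT$, which is the quotient of $\hT\sigma$ by $\hT$-conjugation. The group $W_0$ of $\sigma$-fixed elements of the Weyl group acts faithfully on $\hS$. Its elements have $\sigma$-fixed representatives in $\hG(\Z)$. Let $N_0$ be its preimage in the normalizer of $\hT$.

A character $\lambda$ of $\hT^\sigma$ defines a character $z_\lambda(x)=\lambda(x^{-e})$ of $\hS$, which is nontrivial unless $\lambda$ is torsion. At $x\in\hT\sigma$, the operator $\gamma$ acts on $V_i(\lambda)$ by $z_\lambda(x)$. Two $\hT^\sigma$-weights of $V_1\oplus V_2$ agree on $Z(\hG)^\sigma$, so their difference comes from the $\sigma$-coinvariants of the root lattice. This group is torsion free and injects into $X^*(\hT^\sigma)$. Hence distinct weights $\lambda$ give distinct characters $z_\lambda$. Choose a character $\eta$ of $\hS$ with trivial stabilizer in $W_0$, and put
$$
\delta=\prod_{\alpha}(z_\alpha-1)\prod_{\lambda\neq\lambda'}(z_\lambda-z_{\lambda'})\prod_{w\neq w'}(w\eta-w'\eta)\in\OO[\hS]^{W_0}.
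$$
The products are over the roots of $\hG$, the ordered pairs of weights of $V_1\oplus V_2$, and the ordered pairs in $W_0$. The element $\delta$ is nonzero modulo $\varpi$.

\begin{lemma}\label{alg}
Let $i,j\in\{1,2\}$.
\begin{itemize}
\item[(1)] An element of $\Hom(\tV_i,\tV_j)$ is divisible by $\varpi$ if its restriction to $\hT\sigma$ is. Moreover $\J=\OO[\hS]^{W_0}$.
\item[(2)] If $s$ is a Satake parameter with $\delta(s)\neq0$, evaluation at a lift of $s$ to $\hT\sigma$ gives an isomorphism
$$
\Hom(\tV_i,\tV_j)\otimes_{\J,s}\qlb\simeq\bigoplus_\lambda\Hom(V_i(\lambda),V_j(\lambda))\otimes\qlb.
$$
\item[(3)] For $a:\tV_1^{\oplus k_1}\to\tV_2^{\oplus k_2}$, there are a morphism $b$ in the opposite direction and a nonzero $h\in\delta\J$ with $aba=ha$.
\item[(4)] If $a\in\Hom(\tV_1,\tV_2)$ is not divisible by $\varpi$, there is $b\in\Hom(\tV_2,\tV_1)$ with $\tr(ba)\notin\varpi\J$.
\end{itemize}
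\end{lemma}

\begin{proof}
Let $x\in\hT\sigma$ be a geometric point, of either characteristic, with $\delta(x)\neq0$. The connected centralizer of $x^e$ is $\hT$. So an element of $\hG$ conjugating $x$ into $\hT\sigma$ normalizes $\hT$, and therefore lies in $N_0$. The fibre over $x$ of the conjugation map $\hG\times\hT\sigma\to\hG\sigma$ thus has dimension $\dim\hT$, and this map is dominant, also over $\F$. This gives the first assertion of (1). The second holds after inverting $\ell$ by \cite[\S6]{Bo79}, and then integrally by the first.

Let $M_{ij}$ be the module of $\hT$-equivariant morphisms $\hT\sigma\to\Hom(V_i,V_j)$ over $\OO$. Use bases of $\hT$-weight vectors. A matrix entry of such a morphism vanishes unless the two weights agree on $\hT^\sigma$. If they agree, the entry ranges over the multiples by $\OO[\hS]$ of a fixed character of $\hT$. Hence $M_{ij}$ is a free $\OO[\hS]$-module, its fibre at any point of $\hT\sigma$ is $\Hom_{\hT^\sigma}(V_i,V_j)$, and the trace pairing $M_{21}\times M_{12}\to\OO[\hS]$ is perfect. The group $W_0$ acts semilinearly on $M_{ij}$.

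Let $U\subset\hG_{\qlb}\sigma$ be the locus $\delta\neq0$. The semisimple part of a point of $U$ is conjugate to a point $x$ as above. The centralizer of $x$ lies in $N_0$ and so has no nontrivial unipotent element. Hence all points of $U$ are conjugate into $\hT\sigma$. The map $\hG\times^{N_0}(\hT\sigma\cap U)\to U$ is therefore a bijection of smooth connected varieties in characteristic zero, hence an isomorphism. This shows that
\begin{equation}\label{restr}
\Hom(\tV_i,\tV_j)[1/\ell\delta]=M_{ij}[1/\ell\delta]^{W_0}.
\end{equation}
The action of $W_0$ on $\hS$ is free where $\delta\neq0$, so (2) follows by Galois descent. The same description holds at the generic point of $\hT\sigma$. There the equation $aba=a$, which is linear in $b$, can be solved one weight space at a time. It therefore has a solution over the fraction field of $\J$. Clearing denominators gives (3).

For (4), use (1) to choose $b_0\in M_{21}$ such that $y=\tr(b_0a)$ is nonzero modulo $\varpi$. Put $b_1=\sum_{w\in W_0}w(\eta^mb_0)$. Then $\tr(b_1a)=\sum_ww(\eta^my)$. For large $m$ no character of $\hS$ occurs in two of these summands, so the sum is nonzero modulo $\varpi$. By \eqref{restr} and (1), $b=\delta^kb_1$ belongs to $\Hom(\tV_2,\tV_1)$ for large $k$.
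\end{proof}

By (1), the ring $\J/\varpi$ is a domain, and the Satake isomorphism identifies $\J$ with the Hecke algebra of $\OO$-valued spherical functions at $p$. For $h\in\J$ we write $\tau(h)$ for the value of the corresponding spherical function at the identity.

\section{The Transfer over the Iwasawa Algebra}\label{iwasawa}
\subsection{Perfect complexes}
The group $K_0$ is uniform, and $[K_0:K_n]=\ell^{nD}$. The ring $R$ is a Noetherian local domain \cite{DDMS}. Ranks over $R$ are computed over its skew field of fractions $\mathcal{Q}$. By a representation of $K_n$ we mean a continuous finite dimensional $\qlb$-representation.

Put $R_m=(\OO/\varpi^m)[K_0/K_m]$. The tower defines a local system $\mathcal{R}_m$ of free $R_m$-modules of rank one on $\Sh_{i,0}$. The complexes $R\Gamma_c(\Sh_{i,0},\mathcal{R}_m\langle d_i\rangle)$ are perfect and compatible with change of rings. In the limit they give a bounded complex $C_i$ of finite free $R$-modules with
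$$
\rH^0(C_i)=\tH_i,\qquad C_i\otimes_R\rho\simeq R\Gamma_c(\Sh_{i,0},\mathcal{L}_\rho\langle d_i\rangle)
$$
for every representation $\rho$ of $K_0$.

The transfer of $a$ is induced by a cohomological correspondence from $\OO\langle d_1\rangle$ to $\OO\langle d_2\rangle$. On its support the pullbacks of the two towers are identified \cite[\S6.3]{Yu}. Tensoring with $\mathcal{R}_m$ gives compatible morphisms $C_1\otimes R_m\to C_2\otimes R_m$ in the derived categories of the $R_m$. These rings are finite, so the morphisms come from a chain map
$$
\mathbf{S}(a):C_1\longrightarrow C_2,
$$
unique up to homotopy. It induces $\widetilde{\Spc}(a)$ on $\rH^0$. After tensoring with $\Ind_{K_n}^{K_0}W$ it induces $\Spc_{W,n}(a)$.

\subsection{Approximation of ranks}
\begin{lemma}\label{approx}
Let $A:C\to C'$ be a map of bounded complexes of finite free $R$-modules. There are nonzero $\xi_1,\dots,\xi_m\in R$ such that for all $j$ and all representations $\rho$ of $K_0$,
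$$
\big|\rank\rH^j(A\otimes\rho)-\rank_R\rH^j(A)\cdot\dim\rho\big|\leq\sum_k\dim\ker\rho(\xi_k).
$$
\end{lemma}

\begin{proof}
Over any skew field,
$$
\rank\rH^j(A)=\rank\begin{pmatrix}\partial_C^j&0\\A^j&\partial_{C'}^{j-1}\end{pmatrix}-\rank\partial_C^j-\rank\partial_{C'}^{j-1}.
$$
So it suffices to treat one matrix $B$ over $R$, of rank $r$ say. Reduce $B$ to normal form over $\mathcal{Q}$ and clear denominators. We get square matrices $P,P'$ over $R$, invertible over $\mathcal{Q}$, with $PBP'=\mathrm{diag}(\xi1_r,0)$ and $\xi\neq0$. This gives the lower bound $\rank\rho(B)\geq r\dim\rho-r\dim\ker\rho(\xi)$. We also have $\rank\rho(B)\leq r\dim\rho+\dim\ker\rho(P)+\dim\ker\rho(P')$. The last two terms are controlled by the lower bound applied to $P$ and $P'$.
\end{proof}

\begin{lemma}\label{null}
Let $0\neq\xi\in R$.
\begin{itemize}
\item[(1)] If $W$ is a representation of $K_n$, the kernel of $\xi$ on $\Ind_{K_n}^{K_0}W$ has dimension $O(\dim W\cdot\ell^{n(D-1)})$, uniformly in $W$ and $n$.
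\item[(2)] With $W$ running as in Theorem \ref{main}(3), we have $\sum_W\dim W\cdot\dim\ker(\xi\mid W)=O(T^{D-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\xi\notin\varpi R$. For the filtrations by powers of the maximal ideals, the graded rings of $R/\varpi$ and $\F[K_0/K_n]$ are $\F[x_1,\dots,x_D]$ and its quotient by $x_1^{\ell^n},\dots,x_D^{\ell^n}$ \cite[Chapter 7]{DDMS}. Counting the monomials not divisible by the leading monomial of the symbol of $\xi$, we get Harris's bound
\begin{equation}\label{harris}
\dim\ker(\xi\mid\F[K_0/K_n])=\dim\mathrm{coker}(\xi\mid\F[K_0/K_n])=O(\ell^{n(D-1)}).
\end{equation}
Since $K_n$ is pro-$\ell$, the reduction of a stable lattice in $W$ is a successive extension of trivial characters. The dimension of a kernel does not decrease under reduction and is subadditive in extensions. This proves (1).

For (2), embed $G=G_{1,\ql}$ in a special linear group. Let $\mathcal{P}_T$ be the space of functions on $G$ given by polynomials of degree at most $T$ in the matrix entries. Let $\mathcal{P}_T^\circ$ be the lattice of those which are $\Z_\ell$-valued on $K_0$.

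Since $G$ is unirational, there is a rational map $\psi:\mathbb{A}^M\dashrightarrow G$ which is defined and smooth at $0$, with $\psi(0)=1$. Let $q$ be a common denominator of its entries, with $q(0)=1$. After rescaling the variables, $q\in1+\ell\Z_\ell[x]$ and $\psi(\Z_\ell^M)\subset K_0$. By the implicit function theorem there is $c_1$ with $\psi(\ell^n\Z_\ell^M)\supset K_{n+c_1}$ for all $n$. For $P\in\mathcal{P}_T^\circ$ and $g\in K_0$, the polynomial $q(x)^TP(g\psi(x))$ is integer valued on $\Z_\ell^M$, of degree at most $c_2T$. It is thus a $\Z_\ell$-combination of products of binomial coefficients $\binom{x_i}{k}$ with $k\leq c_2T$. Modulo $\ell$ it is therefore constant on $\ell^n\Z_\ell^M$, where $n$ is least with $\ell^n>c_2T$.

It follows that $\mathcal{P}_T^\circ/\ell$ embeds equivariantly in the space of functions on $K_0/K_{n+c_1}$. By \eqref{harris}, the kernel of $\xi$ on $\mathcal{P}_T\otimes\qlb$ has dimension $O(T^{D-1})$. Finally, the monoid of dominant weights is finitely generated. So for some $c_3$, the space $\mathcal{P}_{c_3T}\otimes\qlb$ contains all matrix coefficients of all $W$ in the sum, and these span a copy of $\bigoplus_WW^{\oplus\dim W}$.
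\end{proof}

The $L^2$-Betti numbers of an arithmetic quotient of a Hermitian symmetric domain are nonzero exactly in the middle degree \cite{Bo85,CG}. L\"uck's approximation theorem \cite{Lu} and the two lemmas then give the well known statement (cf.\ \cite{CE})
\begin{equation}\label{betti}
\rank_R\rH^j(C_i)=0\quad(j\neq0),\qquad \chi_i:=\rank_R\tH_i=|\chi(\Sh_{i,0})|>0.
\end{equation}

\subsection{Hecke operators and Frobenius}
The next two facts are those behind the congruence relation \cite[Corollary 1.2]{Wu}. We need them for constant coefficients only.

\begin{proposition}\label{ST}
On $\rH_c^*(\Sh_{i,n},\qlb)$, an element $h\in\J$ acts through $\Spc$ as the corresponding Hecke operator, and $\gamma$ acts as $\Phi(\phi_p)$.
\end{proposition}

\begin{proof}
The first assertion is \cite[Theorem 1.1]{Wu}; for Shimura sets see \cite[Theorem 1.1(2)]{Yu}. We recall the reason for the second, with the notation of \cite[\S5]{Yu}. The tautological isomorphism $\widetilde{\sigma V}\to\tV$, $x\mapsto x^{-1}$, is $\Theta_{V^*}(\mathbf{a})$ for $\mathbf{a}=\mathrm{id}\otimes\mathrm{coev}:\sigma V\to\sigma V\otimes V\otimes V^*$. By \cite[Lemma 5.2]{Yu}, the coevaluation can be moved past the partial Frobenius in $\mathcal{C}_{V^*}(\mathbf{a})$, where it cancels the evaluation. What remains is the partial Frobenius for shtukas with a single modification, which is the full Frobenius. The composite of $e$ tautological isomorphisms is $\gamma$. On the Shimura variety we obtain the graph of the $p^e$-Frobenius, mapped to the isogeny space by the Frobenius isogeny, acting on $\qlb\langle d_i\rangle$.
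\end{proof}

\section{Stable Supercuspidal Test Functions}\label{test}
In \S\ref{test} and \S\ref{keysec} we consider one of the two Shimura data and drop the index $i$. In particular $\chi=\chi_i$. Haar measures give $K^\ell$ and $K_0$ volume one.

\subsection{Construction}
Let $\mathfrak{g}$ be the Lie algebra of $G(\ql)$. Call a test function on $G(\ql)$ or $\mathfrak{g}$ \emph{stable cuspidal} if its strongly regular orbital integrals vanish at non-elliptic elements and are constant on stable classes. For an elliptic maximal torus $T'$, the conjugacy classes in the stable class of a strongly regular element are indexed by the finite group $\ker(\rH^1(\ql,T')\to\rH^1(\ql,G))$. Its dual is $(\hat{T}')^\Gamma/Z(\hG)^\Gamma$, where $\Gamma$ is the local Galois group. By Fourier inversion on this group, a function with vanishing non-elliptic orbital integrals is stable cuspidal if and only if it admits $0$ as a transfer to every endoscopic datum whose semisimple element is non-central.

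The Fourier transform on $\mathfrak{g}$ commutes with endoscopic transfer up to a constant. This is a theorem of Waldspurger \cite{Wa}, completed by Ng\^o \cite{Ngo}; see \cite[Theorem 4.1.3]{KV}.

\begin{proposition}\label{types}
There are an integer $c_0$, finitely many real numbers $c_\beta>0$ with sum $1$, and smooth characters $\theta_{\beta,n}$ of $K_n$ for $n\geq c_0$, with the following properties. Let $\epsilon_{\beta,n}=\ell^{nD}\theta_{\beta,n}\mathbf{1}_{K_n}$ be the associated idempotents.
\begin{itemize}
\item[(1)] Each $\theta_{\beta,n}$ is invariant under conjugation by $K_{c_0}$.
\item[(2)] We have $\int_N\epsilon_{\beta,n}(xuy)\,du=0$ for all $x,y\in G(\ql)$ and every unipotent radical $N$ of a proper parabolic subgroup.
\item[(3)] The function $f_n=\sum_\beta c_\beta\epsilon_{\beta,n}$ is stable cuspidal.
\end{itemize}
\end{proposition}

\begin{proof}
The group $G_{\ql}$ has an elliptic maximal torus. Let $Y_1,\dots,Y_m\in\mathfrak{g}$ represent the conjugacy classes in one elliptic regular stable class. Let $\varphi_k$ be the characteristic function of a compact open neighbourhood of $Y_k$ which misses the other $m-1$ orbits. The orbital integrals of $\sum_k\varphi_k/O_{Y_k}(\varphi_k)$ equal $1$ at each $Y_k$. By local constancy they equal $1$ on the preimage of a small compact open neighbourhood of the image of $Y_1$ in the adjoint quotient. We may take this preimage to consist of elliptic regular elements. Multiplying by its characteristic function gives a nonzero stable cuspidal function $\varphi\geq0$ with elliptic regular support.

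Fix a nondegenerate invariant form $B$ on $\mathfrak{g}$ and a nontrivial character $\psi_0$ of $\ql$. Write $\perp$ for annihilators under $\psi_0\circ B$. After a dilation and a rescaling, $\varphi=\sum_\beta c_\beta\mathbf{1}_{Z_\beta+\LL^\perp}$ with $c_\beta>0$ and $\sum c_\beta=1$. Choose $c_0\geq0$ with $\ell^{c_0}Z_\beta\in\LL^\perp$ for all $\beta$, and put
$$
\theta_{\beta,n}(\exp\ell^nY)=\psi_0(B(Z_\beta,Y))\qquad(Y\in\LL).
$$
This depends only on $Y$ modulo $\ell^{c_0}\LL$. By the Campbell-Hausdorff formula it is a character for $n\geq c_0$, and (1) holds.

For (2), we may conjugate $N$, so it is enough to show that $\theta_{\beta,n}$ is nontrivial on $K_n\cap N$ for every $N$. Let $\mathfrak{n}\subset\mathfrak{p}$ be the Lie algebras of $N$ and of the parabolic subgroup. If the character were trivial, then $Z_\beta\in(\LL\cap\mathfrak{n})^\perp=\LL^\perp+\mathfrak{p}$. So $\mathfrak{p}$ would meet the support of $\varphi$. But $\mathfrak{p}$ contains no elliptic regular element.

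By (2), the non-elliptic orbital integrals of $f_n$ vanish. The exponential is injective on a stably invariant neighbourhood of $0$ containing $\LL$, and it respects centralizers, conjugacy and stable conjugacy. On this neighbourhood, $f_n(\exp Y)$ is a constant multiple of $\hat\varphi(\ell^{-n}Y)$. So (3) follows from Waldspurger's theorem and the criterion above.
\end{proof}

\subsection{The supercuspidal part of the cohomology}
Put $\rH^j=\varinjlim_n\rH_c^{j+d}(\Sh_n,\qlb)$ and $\rho_{\beta,n}=\Ind_{K_n}^{K_0}\theta_{\beta,n}$. Then
$$
\epsilon_{\beta,n}\rH^j=\rH^j(C\otimes\rho_{\beta,n}).
$$
For an operator $u$ on $\rH^*$ commuting with $K_0$, define
$$
\Tr_n(u)=\sum_\beta c_\beta\sum_j(-1)^j\tr(u\mid\epsilon_{\beta,n}\rH^j).
$$
Elements of $\End(\tV)$ act through $\Spc$. By \eqref{betti}, $\Tr_n(1)=\chi\ell^{nD}\neq0$.

\begin{lemma}\label{pure}
The space $\epsilon_{\beta,n}\rH^j$ is the image of $\epsilon_{\beta,n}$ on the cuspidal cohomology of degree $j+d$. In particular, spherical Hecke algebras away from $\ell$ act on it semisimply, through characters coming from unitary representations. The eigenvalues of $\Phi(\phi_p)$ on it have complex absolute value $p^{ej/2}$.
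\end{lemma}

\begin{proof}
Ordinary cohomology is computed by automorphic forms \cite{Fr}, and $\epsilon_{\beta,n}$ maps automorphic forms to cusp forms by Proposition \ref{types}(2). Cuspidal cohomology lies in the image of compactly supported cohomology \cite{Bo81}. So the map from compactly supported to ordinary cohomology becomes surjective after applying $\epsilon_{\beta,n}$. The same holds for the inverse character, so by Poincar\'e duality the map is also injective. The mod $p$ fibre is smooth, and Deligne's upper and lower bounds on weights give the last assertion.
\end{proof}

\subsection{Trace formulas}
\begin{proposition}\label{TF}
\begin{itemize}
\item[(1)] For $h\in\J$ we have $\Tr_n(h)=\chi\,\tau(h)\,\ell^{nD}$ for all large $n$.
\item[(2)] Assume $d>0$. Let $g\in\Sigma$ be a geometric Frobenius at a prime $r\neq\ell$ where the level is hyperspecial. Let $h_{r,k}$ be the spherical function at $r$ with Satake transform $x\mapsto\tr(x^{-ek}\mid V)$ on $\hG\sigma$. Then for $n\geq c_0$, $k\in\Z$, and every Hecke operator $t$ away from $r\ell$,
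$$
\Tr_n(\Phi(g)^kt)=\frac{1}{\dim V}\Tr_n(h_{r,k}\,t).
$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $t'$ be a Hecke operator away from $\ell$. By Lemma \ref{pure}, $\Tr_n(t')$ is the trace of $t'f_nf_\infty$ on the discrete spectrum, where $f_\infty$ is, up to sign, an Euler-Poincar\'e function. The function $f_\infty$ is a nonzero multiple of the sum of the pseudo-coefficients of the discrete series in the packet attached to the trivial representation (\cite[\S3]{Ar}, \cite[\S3]{Ko92}). The constant terms of $f_n$ vanish, so only the Levi subgroup $G$ contributes to \cite[Theorem 6.1]{Ar}. Thus
\begin{equation}\label{ell}
\Tr_n(t')=T_{\mathrm{ell}}(t'f_nf_\infty),
\end{equation}
the usual sum of volumes times orbital integrals over the elliptic semisimple classes of $G(\Q)$.

Take $t'=h$. The classes which contribute lie in a finite set independent of $n$. A nontrivial semisimple class is closed in $G(\ql)$, so it misses $K_n$ for large $n$. Only the identity remains. Its contribution is $\tau(h)f_n(1)=\tau(h)\ell^{nD}$ times a constant, and the case $h=1$ shows that the constant is $\chi$. This proves (1).

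Now stabilize \eqref{ell}, as in \cite{Ko86,La}. Since $f_n$ is stable cuspidal, only the principal endoscopic datum contributes. Denoting transfers to the quasi-split form by $*$, we get
\begin{equation}\label{st}
\Tr_n(h_{r,k}t)=ST_{\mathrm{ell}}(h_{r,k}\,t^*f_n^*f_\infty^*).
\end{equation}
On the other hand, \cite[Theorem 1]{KSZ} states that, for Shimura data of abelian type, the alternating trace on $\rH_c^*$ of a large power of Frobenius at $r$ times a Hecke operator away from $r$ is $\sum_{\mathfrak{e}}\iota(\mathfrak{e})ST^{\mathfrak{e}}_{\mathrm{ell}}(f^{\mathfrak{e}})$. Here $\mathfrak{e}$ runs over the elliptic endoscopic data, and away from $r$ and $\infty$ the function $f^{\mathfrak{e}}$ is a transfer of the Hecke operator. We apply this to $tf_n$. Again only the principal datum contributes.

For that datum, the two remaining components are as follows \cite[\S7]{Ko90}. At $\infty$ we have a constant multiple of $f_\infty^*$. At $r$ we have the base change of the characteristic function of the minuscule double coset. For the Frobenius power $g^{ek}$, this is $r^{ekd/2}h_{r,k}$ by \cite[Theorem 2.1.3]{Ko84}. Comparing with \eqref{st}, we obtain
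$$
\Tr_n(\Phi(g)^kt)=\kappa\Tr_n(h_{r,k}t)
$$
for large $k$, with $\kappa$ independent of $k$ and $t$. Both sides are finite linear combinations of functions $k\mapsto z^k$ with $z\neq0$, so the identity holds for all $k$. Taking $k=0$ and $t=1$ gives $\kappa=1/\dim V$.
\end{proof}

\begin{corollary}\label{planch}
Let $0\neq h\in\J$. The kernel of $h$ on $\epsilon_{\beta,n}\rH^0$ has dimension $o(\ell^{nD})$. For $j\neq0$, the space $\epsilon_{\beta,n}\rH^j$ has dimension $o(\ell^{nD})$.
\end{corollary}

\begin{proof}
The second assertion follows from \eqref{betti} and Lemmas \ref{approx} and \ref{null}(1). Let $Y$ be the compact space of hermitian characters of the spherical Hecke algebra at $p$ which are bounded by the $L^1$-norm. Let $\nu_n$ be the positive measure on $Y$ giving $s$ the mass $\ell^{-nD}\sum_\beta c_\beta\dim\epsilon_{\beta,n}\rH^0[s]$, where $[s]$ denotes the eigenspace. By Lemma \ref{pure} and the second assertion, the degrees $j\neq0$ contribute $o(\ell^{nD})$ to $\Tr_n(h')$ for each $h'\in\J$. So $\int h'\,d\nu_n\to\chi\tau(h')$. By Stone-Weierstrass, $\nu_n$ converges weakly to $\chi$ times the Plancherel measure. The latter is the image of an absolutely continuous measure on the maximal compact subgroup of $\hS(\mathbb{C})$ \cite{Ma}. The closed set $\{h=0\}$ is therefore a null set for it, and so $\nu_n(\{h=0\})\to0$.
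\end{proof}

\section{Key theorem}\label{keysec}
\subsection{Set up}
Fix $n\geq c_0$. Let $\mathbb{T}$ be the tensor product of the spherical Hecke algebras at the primes $r\neq p,\ell$ where the level is hyperspecial. For a character $y$ of $\mathbb{T}$ and a Satake parameter $s$, consider the formal combination of joint eigenspaces
$$
\rH(y,s)=\sum_\beta\sum_j(-1)^jc_\beta\,\epsilon_{\beta,n}\rH^j[y,s].
$$
It is a virtual $\End(\tV)$-module with real coefficients, and it also carries the operators $\Phi(g)$. Only finitely many of these eigenspaces are nonzero. Put $\mathsf{n}(y,s)=\dim\rH(y,s)/\dim V$. Let $V_s$ be the fibre of $\tV$ at a lift of $s$ to $\hT\sigma$.

\subsection{Key theorem}
\begin{theorem}\label{key}
If $\delta(s)\neq0$, then $\rH(y,s)=\mathsf{n}(y,s)\,V_s$ as virtual $\End(\tV)$-modules. Consequently, for all $u\in\End(\tV)$,
\begin{equation}\label{trid}
\Tr_n(\delta u)=\frac{1}{\dim V}\Tr_n(\delta\tr(u)).
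\end{equation}
\end{theorem}

\begin{proof}
If $d=0$, then $\End(\tV)=\J$ and there is nothing to prove. Assume $d>0$ and fix $y$. Let $\Omega$ be the set of $\hT^\sigma$-weights of $V$, and put $d_\lambda=\dim V(\lambda)$. We record eigenvalues with their multiplicities as finitely supported functions on $\qlb^\times$, and write $[z]$ for the characteristic function of $z$. The eigenvalues of $\gamma$ on $V_s$ are
$$
m_s=\sum_{\lambda\in\Omega}d_\lambda[z_\lambda(s)].
$$

\emph{Step 1. There is a function $m=\sum_{\lambda\in\Omega}d_\lambda[\zeta_\lambda]$ such that, for every $s$, the eigenvalues of $\gamma$ on $\rH(y,s)$ are $\mathsf{n}(y,s)\,m$.}

The projectors onto the joint eigenspaces are Hecke operators involving finitely many primes. By Chebotarev's theorem, $\phi_p$ is the limit of a sequence of geometric Frobenius elements $g\in\Sigma$ at primes $r$ outside this finite set. Apply Proposition \ref{TF}(2) at $r$, with $t$ the projector for $(y,s)$. It shows that the eigenvalues of $\Phi(g)$ on $\rH(y,s)$ are $\mathsf{n}(y,s)\sum_\lambda d_\lambda[z_\lambda(y_r)]$, where $y_r$ is the Satake parameter of $y$ at $r$.

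If all $\mathsf{n}(y,s)$ vanish, we pass to the limit in the traces of the powers of $\Phi(g)$, and any $\zeta_\lambda$ will do. Otherwise the $z_\lambda(y_r)$ are eigenvalues of $\Phi(g)$ on the $\ql$-cohomology at a fixed finite level. So they are units in a fixed finite extension of $\ql$, and along a subsequence they converge to units $\zeta_\lambda$. We pass to the limit in the same way. In both cases $\Phi(\phi_p)$ is the action of $\gamma$, by Proposition \ref{ST}.

\emph{Step 2. Let $S_y=\{s\mid\mathsf{n}(y,s)\neq0\}$, and assume $S_y\neq\emptyset$. Then $m$ is a convex combination of the $m_s$, $s\in S_y$, with positive coefficients. All these functions have the same support.}

Pick $\zeta\in\supp m$. By Lemma \ref{pure}, it can be an eigenvalue of $\gamma$ in only one degree $j$, which is determined by $|\zeta|$. Since the $c_\beta$ are positive, $\mathsf{n}(y,s)m(\zeta)$ has sign $(-1)^j$ for every $s\in S_y$. So the $\mathsf{n}(y,s)$ all have the same sign. Now apply Proposition \ref{TF}(2) at $r=p$, with $t\in\mathbb{T}$ the projector for $y$. This gives
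$$
\sum_{s\in S_y}\mathsf{n}(y,s)\,m=\sum_{s\in S_y}\mathsf{n}(y,s)\,m_s,
$$
which is the first claim. It implies $\supp m_s\subset\supp m$. Conversely, $\gamma$ satisfies its characteristic polynomial, which has coefficients in $\J$. So its eigenvalues on the eigenspace of $s$ lie in $\supp m_s$, and $\supp m\subset\supp m_s$ for $s\in S_y$.

\emph{Step 3. If $s_0\in S_y$ and $\delta(s_0)\neq0$, then $m=m_{s_0}$.}

The common support has exactly $|\Omega|$ elements, since the $z_\lambda(s_0)$ are distinct. Hence the $\zeta_\lambda$ are distinct, and so are the $z_\lambda(s)$ for each $s\in S_y$. The functions $m$ and $m_s$ thus all have the same Euclidean norm $(\sum_\lambda d_\lambda^2)^{1/2}$. By Step 2 and the strict convexity of Euclidean balls, they are equal.

\emph{Step 4.} Let $\delta(s)\neq0$. By Steps 1 and 3, the eigenvalues of $\gamma$ on $\rH(y,s)$ are $\mathsf{n}(y,s)m_s$, whether or not $s\in S_y$. By Lemma \ref{alg}(2), $\rH(y,s)=\sum_\lambda k_\lambda V(\lambda)$ for some real numbers $k_\lambda$, and $\gamma$ acts on the $V(\lambda)$ by the distinct scalars $z_\lambda(s)$. Therefore $k_\lambda=\mathsf{n}(y,s)$ for all $\lambda$. Summing over $(y,s)$ gives \eqref{trid}, because the parameters with $\delta(s)=0$ contribute to neither side.
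\end{proof}

\begin{remark}
Conventions for $\mu$ and for Frobenius vary in the literature, but those of Propositions \ref{ST} and \ref{TF} necessarily match. Suppose that $\gamma$ is normalized so that $h_{p,k}=\tr(\gamma^k)$, and that it acts as $c\,\Phi(\phi_p)^{\pm1}$. The argument of Step 2 shows that $\supp m_s$ is stable under $z\mapsto cz^{\pm1}$ for $s\in S_y$. As $y$ and $n$ vary, these $s$ are Zariski dense by Corollary \ref{planch}. The minus sign is excluded because the similitude character is nontrivial on $\mu$, so that a central torus rescales $m_s$. Then $c=1$, because the $z_\lambda$ are distinct characters.
\end{remark}

\section{Faithfulness and rank of the transfer}\label{final}
\subsection{The rank}
\begin{proof}[Proof of Theorem \ref{main}(1)--(3)]
Let $a:\tV_1^{\oplus k_1}\to\tV_2^{\oplus k_2}$. Write $\rH_i^j$ and $\rH_i(y,s)$ for the objects of \S\ref{test} and \S\ref{keysec} attached to $(G_i,X_i)$. By Lemmas \ref{approx} and \ref{null}(1),
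\begin{equation}\label{lim}
\rank_R\widetilde{\Spc}(a)=\lim_{n\to\infty}\ell^{-nD}\sum_\beta c_\beta\sum_j(-1)^j\rank\big(\Spc(a)\mid(\epsilon_{\beta,n}\rH_1^j)^{\oplus k_1}\big).
\end{equation}
Here the terms with $j\neq0$ do not affect the limit. Since $\Spc(a)$ commutes with $\mathbb{T}$ and $\J$, the right side splits as a sum over $(y,s)$.

Choose $b$ and $h$ as in Lemma \ref{alg}(3). By Corollary \ref{planch} we may discard the $s$ with $h(s)=0$. For the other $s$ we have $\delta(s)\neq0$. The element $u=ba/h$ is an idempotent with $au=a$ and $\tr(u)=\rk(a)$. Since the transfer respects composition, $u$ and $a$ have the same kernel on the eigenspaces of $s$. So the contribution of $(y,s)$ to the sum in \eqref{lim} is the trace of $u$ on $\rH_1(y,s)^{\oplus k_1}$. By Theorem \ref{key}, this trace is
$$
\frac{\rk(a)}{\dim V_1}\dim\rH_1(y,s).
$$
By Corollary \ref{planch} again, these dimensions add up to $\chi_1\ell^{nD}+o(\ell^{nD})$. Hence $\rank_R\widetilde{\Spc}(a)=v\rk(a)$, which is (1).

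By \eqref{betti}, $\rH^j(\mathbf{S}(a))$ has rank zero for $j\neq0$. Part (2) now follows from Lemmas \ref{approx} and \ref{null}(1), with $\rho=\Ind_{K_n}^{K_0}W$. For (3) we may assume $n=0$, after replacing $\LL$ by $\ell^n\LL$. The estimate then follows from Lemmas \ref{approx} and \ref{null}(2). By Weyl's dimension formula, any positive proportion of the highest weights of norm at most $T$ contributes $\gg T^D$ to $\sum_W(\dim W)^2$. This gives the assertion on density.
\end{proof}

The idempotent $ab/h$ has the same image as $a$. Running the argument on the second variety, we find that $v=\chi_2/\dim V_2$ as soon as $\Hom(\tV_1,\tV_2)\neq0$. This condition holds in our setting. Indeed, $V_1$ and $V_2$ agree on the centre $Z(\hG)^\sigma$ of $\hG^\sigma$, so both contain the minimal dominant $\hT^\sigma$-weight with this central character, and Lemma \ref{alg}(2) applies.

\begin{proof}[Proof of Corollary \ref{cor}]
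Part (1) follows from Theorem \ref{main}(1) and the equalities $\rank_R\tH_i=v\dim V_i$. If $d_1=0$, then $\tH_1$ is free over $R$, so a torsion submodule is zero.

For (2), apply Theorem \ref{main}(1) to endomorphisms of $\tV_i$. Nonzero elements of $\J$ act bijectively on $\tH_i\otimes\mathcal{Q}$, so the fraction field $L$ of $\J$ acts. Since $\gamma$ is generically semisimple, $\tH_i\otimes\mathcal{Q}$ is the direct sum of the kernels of $P_\omega(\gamma)$. Here $\omega$ runs over the $W_0$-orbits of weights of $V_1\oplus V_2$, and $P_\omega(X)=\prod_{\lambda\in\omega}(X-z_\lambda)\in\J[X]$. The kernel of $P_\omega(\gamma)$ has dimension $v|\omega|\dim V_i(\lambda)$ for any $\lambda\in\omega$. A map commuting with $\J$ and $\gamma$ respects these decompositions, which gives the bound. By Lemma \ref{alg}(2), there is $a$ with $\rk(a)=\sum_\lambda\min(\dim V_1(\lambda),\dim V_2(\lambda))$, and its transfer attains the bound.
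\end{proof}

\subsection{Non-vanishing modulo $\ell$}
\begin{proof}[Proof of Theorem \ref{main}(4)]
We first bound traces $\ell$-adically, by the method of Hattori and Stallings. Let $A$ be a chain endomorphism of $C_1$. Let $t_A\in R$ be the alternating sum of its diagonal entries, viewed as an $\OO$-valued measure on $K_0$. The alternating trace of $A$ on $\rH^*(C_1\otimes\rho)$ is $\int\tr\rho\,dt_A$. By Proposition \ref{types}(1), the character of $\rho_{\beta,n}$ takes values in $[K_{c_0}:K_n]\bar\Z_\ell$. The $c_\beta$ are fixed elements of $\mathbb{C}\simeq\qlb$. So there is a constant $c$ with
\begin{equation}\label{bound}
|\ell^{-nD}\Tr_n(A)|_\ell\leq c\qquad\text{for all $A$ and all $n\geq c_0$}.
\end{equation}

Next, let $h\in\J$ be nonzero modulo $\varpi$. As a spherical function, it takes a unit value on some double coset $K_pxK_p$. Let $h'$ be the characteristic function of $K_px^{-1}K_p$. Then $\tau(h'h)$ is a unit times the index of an open subgroup of $K_p$. This index divides $|G_1(\F_p)|$ times a power of $p$. Thus
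\begin{equation}\label{lower}
|\tau(h'h)|_\ell\geq c',
\end{equation}
with $c'>0$ independent of $h$.

Now let $a$ be not divisible by $\varpi$. We have $\rH^*(C_i/\varpi)=\varprojlim_n\rH_c^*(\Sh_{i,n},\F\langle d_i\rangle)$, so it suffices to show that $\mathbf{S}(a)$ is nonzero on $\rH^*(C_1/\varpi)$. Suppose that it is zero. Choose $b$ as in Lemma \ref{alg}(4), and put $A=\mathbf{S}(b)\mathbf{S}(a)$. An endomorphism of a bounded complex which vanishes on cohomology is nilpotent in the derived category. So some power $A^m$ is null-homotopic modulo $\varpi$. Lifting the homotopy, we see that $A^m$ is homotopic to $\varpi$ times a chain map.

Let $k\geq1$, and let $q\geq mk$ be a power of $\ell$. The element $h=\delta\tr((ba)^q)$ is congruent to $\delta\tr(ba)^q$ modulo $\varpi$, so it is nonzero modulo $\varpi$. Choose $h'$ as in \eqref{lower}. For large $n$, the identity \eqref{trid} and Proposition \ref{TF}(1) give
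$$
\ell^{-nD}\Tr_n\big(\mathbf{S}(h'\delta)A^q\big)=\ell^{-nD}\Tr_n\big(h'\delta(ba)^q\big)=v\,\tau(h'h).
$$
The left side has absolute value at most $c|\varpi|_\ell^k$ by \eqref{bound}. The right side has absolute value at least $c'|v|_\ell$. For large $k$ this is a contradiction.
\end{proof}

\subsection{Sharpness and remaining questions}
\begin{remark}\label{sharp}
The error term in Theorem \ref{main}(2) cannot be improved in general. Take two equal Shimura data and $W$ trivial. Choose $k>0$ such that the central element $p^k\in G(\Q)$ lies in the level subgroup away from $p$, and let $z\in\J$ be its Hecke operator at $p$. Then $z$ acts on the cohomology of $\Sh_n$ as a deck transformation of order at most $\ell^n$. The kernel of $z-1$ is the cohomology of the quotient, which has dimension at least $\chi\ell^{n(D-1)}$. So the morphisms $1$ and $z-1$ have the same generic rank, while the ranks of their transfers differ by at least this amount.
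\end{remark}

\begin{remark}
Two questions are not settled here. Modulo $\varpi$ we prove faithfulness but not the analogue of the rank formula, since the proof of Corollary \ref{planch} is archimedean. Also, Theorem \ref{key} says nothing about an individual automorphic representation whose Satake parameter satisfies $\delta(s)=0$.
\end{remark}

\end{document}
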